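# DOUBLE PION PHOTOPRODUCTION ON THE NUCLEON: THE ISOSPIN CHANNELS AT ONE LOOP

Claude

*Autonomous unpublished manuscript*

**Abstract**

The leading chiral one-loop amplitude for $\gamma N\to\pi\pi N$ is derived for all six isospin channels and arbitrary pion momenta. The intermediate baryons may be the nucleon and any set of resonances. The result is a finite sum of integrals of elementary functions over at most two Feynman parameters. It is gauge invariant and satisfies unitarity to this order. Previously these loops were known only for pions at rest and without resonances. At threshold we recover the known nucleon terms and obtain the $\Delta(1232)$ and $N^*(1440)$ loops, which raise the real part of the $\pi^0\pi^0$ loop amplitude by 39%. We also give explicit amplitudes for the neutral channels, and closed forms for the nucleon-loop part of their three $p$-wave slopes.

## 1. Introduction.

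A photon can produce a pion pair on a nucleon in six ways:

$$
\begin{array}{ll}
(a)\ \gamma p\to\pi^+\pi^-p\qquad &(d)\ \gamma n\to\pi^+\pi^-n\\
(b)\ \gamma p\to\pi^+\pi^0n &(e)\ \gamma n\to\pi^-\pi^0p\\
(c)\ \gamma p\to\pi^0\pi^0p &(f)\ \gamma n\to\pi^0\pi^0n
\end{array}\tag{1}
$$

Gómez Tejedor and Oset [1] described all of them with one set of tree diagrams. They pointed out that their amplitude is not unitary and lacks the loops that matter near threshold. Later models added further resonances [2,3], selected $\pi\pi$ rescattering diagrams [4], or coupled-channel dynamics with phenomenological form factors [5]. A formal gauge-invariant rescattering theory is given in ref. [6].

A complete set of loops has been evaluated in chiral perturbation theory only at threshold. Bernard, Kaiser, Meißner and Schmidt [7] obtained the pion–nucleon loops of order $q^3$ there, and ref. [8] added order $q^4$ for reaction $(c)$. These loops dominate $(c)$, and the predicted enhancement has been observed [9]. Away from threshold the most recent calculations still use tree diagrams [10,11]. Ref. [10] describes $(c)$ only after multiplying them by an Omnès function and a fitted polynomial.

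Here we obtain the full one-loop amplitude of order $q^3$, with no restriction to threshold and with resonances inside the loops. To our knowledge neither extension has been made before. We use heavy baryons, with mass splittings counted as small momenta [12]. The expansion about a classical pion field is taken from Gasser and Leutwyler [13] and Ecker [14], who used it to find the divergences of the pion–nucleon functional. Our task is its finite part for the reactions (1).

## 2. The one-loop amplitude for the $\gamma N\to\pi\pi N$ reaction.

### 2.1 Lagrangian and vertices.

Boldface denotes isovectors, arrows denote space vectors, and $(kq)=k_\mu q^\mu$. The unit isovector along the third axis is $\mathbf n$. To an isovector $\mathbf v$ we associate the matrix $\hat v$ defined by $\hat v\boldsymbol\eta=i\mathbf v\times\boldsymbol\eta$. The pion mass and decay constant are $M$ and $F$, and $g=g_A$.

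Let $F\boldsymbol\theta$ be the pion field, $\mathcal A_\mu$ the photon field and $u=\exp(i\boldsymbol\tau\cdot\boldsymbol\theta/2)$. Define $\mathbf a_\mu$ and $\mathbf b_\mu$ by

$$
u^{\mp1}\left(\partial_\mu+\tfrac i2e\mathcal A_\mu\tau^3\right)u^{\pm1}=\tfrac i2\boldsymbol\tau\cdot(\mathbf b_\mu\pm\mathbf a_\mu).\tag{2}
$$

To second order in $\boldsymbol\theta$, this gives $\mathbf a_\mu=(\partial_\mu+ie\mathcal A_\mu\hat n)\boldsymbol\theta$ and $\mathbf b_\mu=e\mathcal A_\mu\mathbf n+\frac12\boldsymbol\theta\times\mathbf a_\mu$. The leading Lagrangian is

$$
\mathcal L=\tfrac12F^2\mathbf a_\mu\cdot\mathbf a^\mu+F^2M^2\cos|\boldsymbol\theta|+\Psi^\dagger\left(i\partial_0-\tfrac12e\mathcal A_0-\delta-h\right)\Psi,\qquad h=\mathbf I\cdot\mathbf b_0+\mathbf X^\mu\cdot\mathbf a_\mu .\tag{3}
$$

The field $\Psi$ collects all baryons $R$, and $\mathbf I$ is their isospin. The mass term is $\delta=\sum_R\delta_R\Pi_R$, with projectors $\Pi_R$ and $\delta_R=m_R-m_N$.

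The Hermitian matrices $\mathbf X^i$ contain the $p$-wave couplings, such as $NN\pi$, $\Delta N\pi$, $\Delta\Delta\pi$ and $N^*(1440)N\pi$. Between nucleons, $\mathbf X^i=\frac g2\sigma^i\boldsymbol\tau$. The matrix $\mathbf X^0$ contains $s$-wave couplings, such as that of $N^*(1520)\Delta\pi$.

We introduce the quantum pion field $\boldsymbol\eta$ through $u^{\pm1}\to u^{\pm1}\exp(\pm i\boldsymbol\tau\cdot\boldsymbol\eta/2F)$. With $\nabla_\mu=\partial_\mu+i\hat b_\mu$, Eq. (2) gives to second order

$$
\mathbf a_\mu\to\mathbf a_\mu+\frac{\nabla_\mu\boldsymbol\eta}F+\frac{\boldsymbol\eta\times(\boldsymbol\eta\times\mathbf a_\mu)}{2F^2},\qquad
\mathbf b_\mu\to\mathbf b_\mu+\frac{\boldsymbol\eta\times\mathbf a_\mu}F+\frac{\boldsymbol\eta\times\nabla_\mu\boldsymbol\eta}{2F^2}.\tag{4}
$$

The quadratic pion Lagrangian is therefore $-\frac12\boldsymbol\eta\cdot(\nabla_\mu\nabla^\mu+M^2+\Omega)\boldsymbol\eta$, where

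$$
\Omega^{cd}=\left[\mathbf a_\mu\cdot\mathbf a^\mu+M^2(\cos|\boldsymbol\theta|-1)\right]\delta^{cd}-a^c_\mu a^{d\mu}.\tag{5}
$$

The baryon interaction becomes

$$
h\to h+\frac{\mathbf X^\mu\cdot\partial_\mu\boldsymbol\eta+\mathbf W\cdot\boldsymbol\eta}F+\frac{\mathbf I\cdot(\boldsymbol\eta\times\nabla_0\boldsymbol\eta)+\mathbf X^\mu\cdot[\boldsymbol\eta\times(\boldsymbol\eta\times\mathbf a_\mu)]}{2F^2},\tag{6}
$$

with $\mathbf W=\mathbf a_0\times\mathbf I-\mathbf X^\mu\times\mathbf b_\mu$.

The incoming momenta are $p_\gamma=k$, $p_1=-q_1$ and $p_2=-q_2$, with energies related by $\omega=\omega_1+\omega_2$. We use the Coulomb gauge and write

$$
\vec P=\vec q_1+\vec q_2,\qquad Q=k-q_1-q_2=(0,\vec k-\vec P),\qquad s=(q_1+q_2)^2,\qquad t=Q^2 .
$$

For a subset $S$ of $\{1,2,\gamma\}$, a subscript $S$ selects the part of a field that is linear in each of those external waves. It carries momentum $p_S=\sum_{j\in S}p_j$. If $\mathbf e_j$ is the conjugated isospin vector of pion $j$, the classical equation of motion gives

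$$
\begin{aligned}
&\boldsymbol\theta_j=\mathbf e_j/F,\qquad \boldsymbol\theta_{j\gamma}=e\frac{(\varepsilon q_j)}{(kq_j)}\hat n\boldsymbol\theta_j,\\
&\mathbf a^\mu_j=iq_j^\mu\boldsymbol\theta_j,\qquad \mathbf a^\mu_{j\gamma}=i(q_j-k)^\mu\boldsymbol\theta_{j\gamma}+ie\varepsilon^\mu\hat n\boldsymbol\theta_j,\\
&\mathbf b^\mu_\gamma=e\varepsilon^\mu\mathbf n,\qquad \mathbf b^\mu_{12}=\tfrac i2(q_2-q_1)^\mu\,\boldsymbol\theta_1\times\boldsymbol\theta_2,\\
&\mathbf b^\mu_{12\gamma}=\tfrac12\left(\boldsymbol\theta_1\times\mathbf a^\mu_{2\gamma}+\boldsymbol\theta_{1\gamma}\times\mathbf a^\mu_2\right)+(1\leftrightarrow2).
\end{aligned}\tag{7}
$$

Likewise $\Omega_{12}=\Omega(1,2)$ and $\Omega_{12\gamma}=\Omega(1\gamma,2)+\Omega(1,2\gamma)$, with

$$
\Omega^{cd}(S,S')=\left(2\mathbf a^\mu_S\cdot\mathbf a_{S'\mu}-M^2\boldsymbol\theta_S\cdot\boldsymbol\theta_{S'}\right)\delta^{cd}-a^{c\mu}_Sa^d_{S'\mu}-a^{c\mu}_{S'}a^d_{S\mu}.\tag{8}
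$$

All other components vanish, and $h_S$ and $\mathbf W_S$ follow by linearity. The Kroll–Ruderman and pion-pole terms are both contained in $h_{j\gamma}$.

### 2.2 The three classes of loops.

A pion loop touches the baryon line at no point, at one point or at two points. We evaluate the three classes with the functions $A_n(m^2)$ and $J_n(E,m^2)$ of Appendix A. Double integrals run over $x,y,z\ge0$ with $x+y+z=1$, and in them

$$
m^2=M^2-yz\,s-xz\,t.\tag{9}
$$

**One-point loops.** These come from the last term of Eq. (6). Its axial part needs only $\langle\eta^c\eta^d\rangle=\delta^{cd}A_1(M^2)$, because a lone photon insertion is odd in $\vec\varepsilon\cdot\vec l$.

The other part needs the current $\mathbf j_\mu=\langle\boldsymbol\eta\times\nabla_\mu\boldsymbol\eta\rangle$. An insertion that takes the pion momentum from $l$ to $l'$ contributes $-V$, where

$$
V=(l+l')_\mu\hat b^\mu-\hat b_\mu\hat b^\mu+\Omega .\tag{10}
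$$

The current is a trace with an antisymmetric matrix, so the symmetric part of a single insertion drops out. With $m^2=M^2-x(1-x)p^2$ one finds

$$
\begin{aligned}
\mathbf j_\mu&=\int_0^1dx\left\{2\mathbf b_\mu[A_1(m^2)-A_1(M^2)]-(1-2x)^2p_\mu(p\mathbf b)A_2\right\}\\
&=\left[p^2\mathbf b_\mu-p_\mu(p\mathbf b)\right]\int_0^1dx\,(1-2x)^2A_2 ,
\end{aligned}\tag{11}
$$

after an integration by parts.

The two orders of a double insertion give equal traces. Setting $l=\ell-yk-zQ$, their sum in $\mathbf I\cdot\mathbf j_0$ has the numerator

$$
4e(\ell_0-y\omega)\,\varepsilon_\nu(\ell-zQ)^\nu\,\mathrm{tr}\left\{\hat I\left[2(\ell+xk)_\mu\hat b_{12}^\mu+\Omega_{12}\right]\hat n\right\}.
$$

Collecting these terms gives

$$
\begin{aligned}
\Sigma^{(1)}_S={}&-\frac{A_1(M^2)}{F^2}\mathbf X^\mu\cdot\mathbf a_{S\mu}+\frac{\mathbf I\cdot[p_S^2\mathbf b^0_S-p_S^0(p_S\mathbf b_S)]}{2F^2}\int_0^1dx\,(1-2x)^2A_2\\
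&+\delta_{S,12\gamma}\frac{2e}{F^2}\int dy\,dz\ \mathrm{tr}\,\hat I\Big\{\big[z(\varepsilon Q)\hat b^0_{12}+y\omega(\varepsilon\hat b_{12})\big]A_2+yz\,\omega(\varepsilon Q)\big[2x(k\hat b_{12})+\Omega_{12}\big]A_3\Big\}\hat n .
\end{aligned}\tag{12}
$$

**Zero-point loops.** Such a loop has an even number of pion legs, and at most one of them is joined to the baryon. We therefore need the pion determinant only to second order in $\boldsymbol\theta$. The current (11) vanishes for a real photon, so all that remains is

$$
-\tfrac12A_1\,\mathrm{tr}\,\Omega=-A_1\mathbf a_\mu\cdot\mathbf a^\mu+\tfrac34A_1M^2\boldsymbol\theta^2 .
$$

This is the usual renormalization of $F$ and $M$ [13]. It is included by using their physical values in Eq. (7).

**Two-point loops.** Here the external particles in $S$ are shared among the first vertex ($S_a$), the baryon line ($S_b$), the second vertex ($S_c$) and the pion line ($S_\pi$). The first vertex is $\mathbf Z_\emptyset(l)=il_\mu\mathbf X^\mu$ and the second is $\mathbf Y_\emptyset(l')=-il'_\mu\mathbf X^\mu$. For a nonempty set, $\mathbf Y_S=\mathbf Z_S=\mathbf W_S$.

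A product of $\nu+1$ baryon propagators $(E_j-l_0)^{-1}$ equals $(-1)^\nu$ times the divided difference of a single one. The whole baryon line is thus described by the operation

$$
\{f\}_S(E)=\sum(-1)^\nu f[E_0,\dots,E_\nu]\ \Pi_{R_\nu}h_{S_\nu}\Pi_{R_{\nu-1}}\cdots h_{S_1}\Pi_{R_0},\qquad E_j=E+\sum_{i\le j}p^0_{S_i}-\delta_{R_j}.\tag{13}
$$

Here $f[E_0,\dots,E_\nu]=\sum_jf(E_j)/\prod_{i\ne j}(E_j-E_i)$, taken as a limit at coincident points. The sum runs over the baryons and over the ordered partitions of $S$ into nonempty sets. For $S=\emptyset$ one has $\nu=0$.

The pion line has $n\le3$ propagators, since $V$ has only the components $\gamma$, $12$ and $12\gamma$. We combine them with Feynman parameters and put $l=\ell-r$. Using $(p_{12}\mathbf b_{12})=0$, Eq. (10) gives the following numerators $N$.

| pion line | $n$ | $r$ | $m^2$ | $N$ |
|---|---|---|---|---|
| no insertion | 1 | $0$ | $M^2$ | $1$ |
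| one insertion, $p=p_{S_\pi}$ | 2 | $xp$ | $M^2-x(1-x)p^2$ | $-[2\ell+(1-2x)p]_\mu\hat b^\mu_{S_\pi}-\Omega_{S_\pi}+\delta_{S_\pi,12\gamma}\{\hat b_{\gamma\mu},\hat b^\mu_{12}\}$ |
| $\gamma$, then $12$ | 3 | $yk+zQ$ | Eq. (9) | $[2(\ell+xk)_\mu\hat b^\mu_{12}+\Omega_{12}]\;2(\ell-zQ)_\nu\hat b^\nu_\gamma$ |
| $12$, then $\gamma$ | 3 | $yp_{12}+xQ$ | Eq. (9) | $2(\ell+zQ)_\nu\hat b^\nu_\gamma\;[2(\ell-xk)_\mu\hat b^\mu_{12}+\Omega_{12}]$ |

The full numerator has degree at most $n+1$ in $\ell$. Equation (A.2) then performs the momentum integral:

$$
\Sigma^{(2)}_S(E)=\frac1{F^2}\sum\int[dx]\sum_{j=0}^2\frac{(\vec\nabla_\ell^{\,2})^j}{4^jj!}\Big[N^{cd}\,Y^c_{S_c}(\ell-r+p_{S_\pi})\,\{J_{n-j}\}_{S_b}(E+p^0_{S_a}+r^0)\,Z^d_{S_a}(\ell-r)\Big]_{\vec\ell=0}.\tag{14}
$$

The first sum runs over all ways of sharing $S$ and over the rows of the table. The measure $[dx]$ is $1$, $dx$ or $dy\,dz$ for $n=1,2,3$. Powers of $\ell_0$ are absorbed into $J_{n-j}$ by Eq. (A.3) before the operation (13) is applied.

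### 2.3 The amplitude in all channels.

Let $\Sigma_S=\Sigma_S^{(1)}+\Sigma_S^{(2)}$, with the baryon mass shifts subtracted from $\Sigma_\emptyset$. The remaining external particles attach before or after the loop. They are summed by

$$
\psi_S=\frac1{p_S^0-\delta}\sum_{\emptyset\ne S'\subseteq S}h_{S'}\psi_{S\setminus S'},\qquad
\bar\psi_S=\sum_{\emptyset\ne S'\subseteq S}\bar\psi_{S\setminus S'}h_{S'}\frac1{-p_S^0-\delta},\tag{15}
$$

where $\psi_\emptyset$ and $\bar\psi_\emptyset$ are the initial and final nucleon states. For $S=12\gamma$ the nucleon pole is omitted, since its effect is the wave function factor $1+\Sigma_N'$, with $\Sigma'_N=\langle N|\partial_E\Sigma_\emptyset(0)|N\rangle$.

The leading tree amplitude is $T_0=\sum_{S\ne\emptyset}\bar\psi_\emptyset h_S\psi_{12\gamma\setminus S}$. With diagrams equal to $-iT$, as in ref. [1], our main result is

$$
\boxed{\ T_{\rm loop}=\sum_{S'\sqcup S\sqcup S''=\{1,2,\gamma\}}\bar\psi_{S'}\,\Sigma_S(p^0_{S''})\,\psi_{S''}+\Sigma'_N\,T_0\ }\tag{16}
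$$

Each reaction in Eq. (1) is obtained by choosing $\mathbf e_1$, $\mathbf e_2$ and the nucleon charges. The amplitude has four general properties.

*Gauge and chiral invariance.* The field $\boldsymbol\eta$ transforms homogeneously, and Eqs. (4)–(6) contain only covariant objects. The regularization of Appendix A preserves this.

*Local divergences.* The ultraviolet poles of $A_n$ and $J_n$ are polynomials in $E$ and $m^2$. They remain polynomials after the operation (13) and the parameter integrals. They are therefore absorbed by invariant contact terms in the tree diagrams.

*Unitarity.* Equation (16) contains every one-loop diagram of the Hermitian Lagrangian (3), so the cutting rules give unitarity to this order. The cuts describe $\gamma N\to\pi N\to\pi\pi N$ and the rescattering of each pair of final particles.

*Isospin.* The photon enters only through $\mathbf n$. A rotation by $\pi$ about the second isospin axis thus gives the loops of $(d),(e),(f)$ from those of $(a),(b),(c)$, up to a sign.

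Near a resonance pole a width is needed. One may then replace $\delta_R$ by $\delta_R-i\Gamma_R/2$ and subtract the same shift in $\Sigma_\emptyset$, as in the complex-mass scheme [15]. Our formulae are analytic for $\mathrm{Im}\,E>0$, and both invariances survive because $\delta$ commutes with $\mathbf I$.

## 3. Results and discussions.

From here on we keep only the $p$-wave couplings, so $\mathbf X^0=0$. Between nucleon states,

$$
X^{ic}\Pi_RX^{jd}=\frac{g^2}4C_R\left(\delta^{ij}+i\alpha_R\epsilon^{ijk}\sigma^k\right)\left(\delta^{cd}+i\beta_R\epsilon^{cde}\tau^e\right).\tag{17}
$$

For $N$ and $N^*(1440)$ one has $\alpha_R=\beta_R=1$, and for the $\Delta$ one has $\alpha_R=\beta_R=-\frac12$. The coupling ratios of ref. [1] give $C_N=1$, $C_\Delta=\frac49(2.13)^2$ and $C_{N^*}=(0.477)^2$. The weights $w_R=C_R\alpha_R\beta_R$ are then $1$, $0.504$ and $0.228$.

We abbreviate

$$
J(E)=J_1(E,M^2),\qquad B(E)=\int_0^1dx\,J(E+x\omega),\qquad D(E)=\int_0^1dx\,(2x-1)J(E+x\omega).
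$$

One case of Eq. (14) will be used repeatedly. An insertion $\mathbf b^\mu=\varepsilon^\mu\mathbf v$ of three-momentum $\vec k$ on the pion line, between two derivative vertices, gives

$$
\frac{\hat v^{cd}}{F^2}\int_0^1dx\left[(1-x)\,\vec X^c\!\cdot\vec k\ \{J_1\}\ \vec X^d\!\cdot\vec\varepsilon-x\,\vec X^c\!\cdot\vec\varepsilon\ \{J_1\}\ \vec X^d\!\cdot\vec k\right].\tag{18}
$$

### 3.1 The neutral channels at any energy.

For $\mathbf e_1=\mathbf e_2=\mathbf n$, the fields $\mathbf a_{j\gamma}$, $\mathbf b_{12}$ and $\mathbf b_{12\gamma}$ vanish. The photon must then attach to a charged pion loop. For the proton $T_{\rm loop}=T_a+T_b+T_c$, and for the neutron the sign is reversed. We write out $T_a$ and $T_b$ for intermediate nucleons, and $T_c$ for all baryons.

**Both pions leave the baryon line.** Each gives a factor $-ig\,\vec\sigma\cdot\vec q_j/2F$ outside the loop, and the opposite factor inside it, where the baryon is a neutron. Equation (18) becomes $-(eg^2/2F^2)\int dx\,\kappa[\{J\}]$, with

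$$
\kappa[O]=x\,\vec\sigma\cdot\vec\varepsilon\ O\ \vec\sigma\cdot\vec k-(1-x)\,\vec\sigma\cdot\vec k\ O\ \vec\sigma\cdot\vec\varepsilon .
$$

Define $\vec\mu=\vec\varepsilon\times\vec k$ and $\vec q\,'=\vec\varepsilon\,(\vec k\cdot\vec q)+\vec k\,(\vec\varepsilon\cdot\vec q)$. Then

$$
\kappa[1]=i\vec\sigma\cdot\vec\mu,\qquad \kappa[\vec\sigma\cdot\vec q\,]=-i\vec q\cdot\vec\mu+(2x-1)\vec\sigma\cdot\vec q\,' .
$$

Put $s_j=\vec\sigma\cdot\vec q_j$, and let $f_0,f_1,f_2$ be the values of $J$ at $x\omega$, $x\omega-\omega_1$ and $x\omega-\omega$. When pion 1 is emitted first, the six positions of the loop give $eg^4/8F^4$ times the $x$ integral of

$$
\begin{aligned}
&\frac{s_2s_1\kappa[1]f_0}{\omega_2\omega}-\frac{s_2\kappa[1]s_1f_1}{\omega_1\omega_2}+\frac{\kappa[1]s_2s_1f_2}{\omega_1\omega}+\frac{s_2\kappa[s_1](f_0-f_1)+\kappa[s_2]s_1(f_2-f_1)}{\omega_1\omega_2}\\
&+\kappa[s_2s_1]\left(\frac{f_0}{\omega_1\omega}-\frac{f_1}{\omega_1\omega_2}+\frac{f_2}{\omega_2\omega}\right).
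\end{aligned}
$$

The map $\vec q\to\vec q\,'$ is symmetric and traceless, so $(\vec q_2\times\vec q_1)'=-\vec q_2^{\,\prime}\times\vec q_1-\vec q_2\times\vec q_1^{\,\prime}$. Adding $1\leftrightarrow2$ we obtain

$$
\begin{aligned}
T_a=\frac{eg^4}{4F^4\omega_1\omega_2}\Big\{&i\vec\sigma\cdot\Big[\vec\mu\,(\vec q_1\cdot\vec q_2)-\frac{\omega_1}\omega\vec q_1(\vec q_2\cdot\vec\mu)-\frac{\omega_2}\omega\vec q_2(\vec q_1\cdot\vec\mu)\Big]\big[B(0)+B(-\omega)\big]\\
&+(\vec q_1\times\vec q_2)\cdot\vec\mu\,\Big[\frac{\omega_1-\omega_2}\omega\big(B(0)-B(-\omega)\big)+B(-\omega_1)-B(-\omega_2)\Big]\\
&+\vec q_2\cdot\vec q_1^{\,\prime}\,\big[D(0)+D(-\omega)-D(-\omega_1)-D(-\omega_2)\big]\\
&+\frac i\omega\vec\sigma\cdot\big[\omega_1\vec q_2\times\vec q_1^{\,\prime}+\omega_2\vec q_1\times\vec q_2^{\,\prime}\big]\big[D(0)-D(-\omega)\big]\Big\}.
\end{aligned}\tag{19}
$$

**One pion leaves a loop vertex.** The photon sits either on the pion line or at the other vertex. With pion 2 at the first or at the second vertex, Eq. (14) gives respectively

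$$
\frac{ieg\omega_2}{2F^3}\vec\sigma\cdot\vec\varepsilon\,\big[B(E-\omega_2)-J(E-\omega_2)\big],\qquad
\frac{ieg\omega_2}{2F^3}\vec\sigma\cdot\vec\varepsilon\,\big[B(E)-J(E+\omega)\big].\tag{20}
$$

Inserting pion 1 before, inside and after the loop yields

$$
\begin{aligned}
T_b=\frac{eg^2}{2F^4}\frac{\omega_2}{\omega_1}\Big\{&\vec\varepsilon\cdot\vec q_1\big[B(0)-B(-\omega)-B(-\omega_1)+B(-\omega_2)+J(\omega_2)-J(-\omega_2)-J(\omega)+J(-\omega)\big]\\
&-i\vec\sigma\cdot(\vec\varepsilon\times\vec q_1)\big[B(0)+B(-\omega)-J(\omega)-J(-\omega)\big]\Big\}+(1\leftrightarrow2).
\end{aligned}\tag{21}
$$

**Both pions leave the pion line.** This is $\pi^+\pi^-\to\pi^0\pi^0$ rescattering, with $\Omega_{12}=-(s-M^2)/F^2$ on charged pions. Let

$$
J_n^\pm=J_n(-\delta_R+y\omega,m^2)\pm J_n(-\delta_R-y\omega,m^2),
$$

with $m^2=M^2-y(1-y)s$ in single integrals. Then

$$
T_c=\frac{e(s-M^2)}{2F^4}\Big\{g^2\sum_RC_R\beta_R\big[\vec\varepsilon\cdot\vec P\,U_R+i\alpha_R\vec\sigma\cdot\vec V_R\big]-4\omega\,\vec\varepsilon\cdot\vec P\int dy\,dz\,yzA_3\Big\},\tag{22}
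$$

$$
U_R=\int_0^1dy\,J_2^-+\int dy\,dz\left[(t-2M^2+2\delta_R^2)\,zJ_3^-+4\omega\,yzA_3\right],
$$

$$
\vec V_R=\vec P\times\vec\varepsilon\int_0^1dy\,yJ_2^++\int dy\,dz\left[\vec Q\times\vec\varepsilon\,J_2^+-2yz\,(\vec\varepsilon\cdot\vec P)\,\vec k\times\vec P\,J_3^+\right].
$$

The last term of Eq. (22) comes from Eq. (12). The two Kroll–Ruderman diagrams give the first term of $\vec V_R$ and contribute $\int dy\,yJ_2^-$ to $U_R$.

The rest comes from the two triangles. With $\vec l=\vec\ell-y\vec k-z\vec Q$ and $\vec l\,'=\vec l+\vec Q$, their numerators are $2\vec\varepsilon\cdot\vec l\,[\pm\vec l\cdot\vec l\,'+i\alpha_R\vec\sigma\cdot(\vec Q\times\vec l)]$, at energies $-\delta_R\pm y\omega$. The spin part follows from Eq. (A.2). For the scalar part we use

$$
2\vec l\cdot\vec l\,'=(M^2-l^2)+(M^2-l'^2)+2l_0^2-2M^2+t,\qquad \frac{l_0^2}{-\delta_R-l_0}=\frac{\delta_R^2}{-\delta_R-l_0}+\delta_R-l_0 .
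$$

The first bracket gives $\int dy\,(1-y)J_2^-$, the second integrates to zero, and the other terms give the double integral in $U_R$.

Equations (19), (21) and (22) are separately finite and contain no free parameter.

### 3.2 All channels at threshold.

For $\vec q_1=\vec q_2=0$, the quantities $h_j$, $\boldsymbol\theta_{j\gamma}$, $\mathbf b_{12}$, $\mathbf b^0_{12\gamma}$, $\Omega_{12\gamma}$ and $T_0$ vanish. Apart from the two contributions below, every term of Eq. (16) is then zero or odd in $\vec\ell$. Let $a,b$ be the Cartesian isospin indices of the pions.

The first contribution is Eq. (18) for $\mathbf b_{12\gamma}$, with

$$
\boldsymbol\tau\cdot\mathbf v=-\frac e{2F^2}\left(2\delta^{ab}\tau^3-\delta^{a3}\tau^b-\delta^{b3}\tau^a\right).
$$

It equals $-(g^2/2F^2)\,i\vec\sigma\cdot\vec\mu\ \boldsymbol\tau\cdot\mathbf v\sum_Rw_R\Phi(-\delta_R)$, where

$$
\Phi(E)=\int_0^1dx\,J_1\big(E,\,M^2[1+4x(1-x)]\big).
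$$

The same loop at $t=0$ renormalizes the isovector magnetic moment in the tree diagrams. As in ref. [7], we use the physical moment there. What remains is $G_R=\Phi(-\delta_R)-J(-\delta_R)$.

The second contribution comes from the triangles with $\Omega_{12}$. With $K_R=\int dy\,dz\,J_2^+$, it equals

$$
\frac{eg^2}{4F^2}\,i\vec\sigma\cdot\vec\mu\,\left[\tau^3\,\mathrm{tr}\,\Omega_{12}-\Omega_{12}^{3c}\tau^c\right]\sum_Rw_RK_R .
$$

By Eq. (8), the bracket is $-(M^2/F^2)(4\delta^{ab}\tau^3+\delta^{a3}\tau^b+\delta^{b3}\tau^a)$.

Writing $T_{\rm loop}=i\vec\sigma\cdot\vec\mu\,[\mathcal M_2\delta^{ab}\tau^3+\mathcal M_3(\delta^{a3}\tau^b+\delta^{b3}\tau^a)]$, we arrive at

$$
\mathcal M_2=\frac{eg^2}{4F^4}\sum_Rw_R\left(2G_R-4M^2K_R\right),\qquad \mathcal M_3=-\frac{eg^2}{4F^4}\sum_Rw_R\left(G_R+M^2K_R\right).\tag{23}
$$

Appendix B reduces the triangle to

$$
K_R=\frac{B(-\delta_R)-\Phi(-\delta_R)-M\rho/8\pi^2}{4M(M-\delta_R)}+\frac{B(-\delta_R-2M)-\Phi(-\delta_R)+M\rho/8\pi^2}{4M(M+\delta_R)},\tag{24}
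$$

where $B$ and $\Phi$ are taken at the scale $\lambda=M$. The constants are

$$
\rho=\frac{\pi^2}8+\frac{L_1^2}2+\sqrt2L_1-2=0.8686,\qquad L_1=\ln(1+\sqrt2),\qquad L_2=\ln(2+\sqrt3).
$$

For the nucleon this gives

$$
K_N=-\frac{2+\pi/2+i(2\sqrt3-L_2)}{64\pi M},\qquad G_N=\frac{(\pi-2)M}{32\pi}.\tag{25}
$$

Equations (23) and (25) reproduce both amplitudes in Eq. (4.7) of ref. [7]. The resonance terms are new.

To evaluate them we take $g=1.32$, $F=92.4$ MeV and $M=139.57$ MeV as in ref. [8], with $\delta_\Delta=2.1M$ and $\delta_{N^*}=3.6M$. The loop amplitudes in GeV$^{-3}$ are:

| channel | combination | $N$ | $\Delta(1232)$ | $N^*(1440)$ | sum |
|---|---|---|---|---|---|
| $\pi^+\pi^-p$ | $\mathcal M_2$ | $23.7+10.8i$ | $6.7$ | $2.2$ | $32.7+10.8i$ |
| $\pi^+\pi^0n,\ \pi^-\pi^0p$ | $\sqrt2\mathcal M_3$ | $2.3+3.8i$ | $0.8$ | $0.3$ | $3.4+3.8i$ |
| $\pi^0\pi^0p$ | $\mathcal M_{00}=\mathcal M_2+2\mathcal M_3$ | $26.9+16.2i$ | $7.9$ | $2.6$ | $37.4+16.2i$ |

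Reactions $(d)$ and $(f)$ have the opposite sign to $(a)$ and $(c)$. In every channel the resonance loops add to the nucleon loop.

The resonance terms can be tested independently. For $\delta_R\gg M$, Eq. (24) gives

$$
\mathcal M^R_{00}\simeq\frac{3eM^2}{8\pi^2F^4}\,\frac{g^2w_R}{2\delta_R}\left[\ln\frac{2\delta_R}M+\frac12-\frac\rho2\right].\tag{26}
$$

Eliminating $R$ from Eq. (3) with Eq. (17) shows that $g^2w_R/2\delta_R$ is its contribution to the pion–nucleon constant $c_4$. The terms proportional to $c_4$ in the fourth-order result of ref. [8], Eq. (6), add up to

$$
\frac{3eM^2}{8\pi^2F^4}\,c_4\left[\ln\frac\lambda M-\frac\rho2\right].
$$

This agrees with Eq. (26) for $\ln\lambda=\ln2\delta_R+\frac12$, including all transcendental constants. Equation (24) thus fixes the scale of that term and sums all higher powers of $M/\delta_R$. These raise the $\Delta$ loop by about 15% over Eq. (26). The resonance part of $c_4$ must be removed if our table is combined with ref. [8].

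### 3.3 The $p$-wave slopes of the neutral channels.

To first order in the pion momenta only $T_b$ and $T_c$ contribute:

$$
T_{\rm loop}=i\vec\sigma\cdot\vec\mu\,\mathcal M_{00}+\frac{eM}{F^4}\left[\xi_1\,\vec\varepsilon\cdot\vec P+\xi_2\,i\vec\sigma\cdot(\vec\varepsilon\times\vec P)+\xi_3\frac{\vec k\cdot\vec P}{M^2}\,i\vec\sigma\cdot\vec\mu\right]+o(|\vec q_j|).\tag{27}
$$

The three new structures describe the $J^\pi=1/2^-$ wave and the $3/2^-$ wave, to which the $N^*(1520)$ belongs. Let $\chi=\pi/2+iL_2$. For intermediate nucleons, the integrals of Appendix B give

$$
\begin{aligned}
\xi_1&=\frac1{64\pi^2}\left\{g^2\left[13-18\sqrt2L_1+12\rho+5i\sqrt3\chi-\frac{\chi^2}4\right]-3(1+\rho)\right\},\\
\xi_2&=-\frac{g^2}{128\pi}\left[4+\frac{7\pi}2+i(8\sqrt3+L_2)\right],\\
\xi_3&=\frac{g^2}{256\pi}\left[1+3i(\sqrt3-L_2)\right].
\end{aligned}\tag{28}
$$

Unitarity tests these values. Set $M=1$ and multiply the on-shell tree amplitudes for $\gamma p\to\pi^+n$ and $\pi^+n\to\pi^0\pi^0p$. To first order in $\vec P$ the absorptive part is

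$$
\frac{\sqrt3\,eg^2}{8\pi F^4}\left\langle\vec\sigma\cdot\left[\vec P+\frac{3(\vec l-\vec P)}{4-2\vec l\cdot\vec P}\right]\ \vec\sigma\cdot\left[\vec\varepsilon-\frac{(\vec\varepsilon\cdot\vec l)(\vec l-\vec k)}{4-\vec l\cdot\vec k}\right]\right\rangle ,
$$

averaged over the directions of $\vec l$ with $|\vec l|=\sqrt3$. The only nontrivial average is $\langle l_x^2/(4-\vec l\cdot\vec k)\rangle=\frac12-L_2/(4\sqrt3)$, where $l_x$ is a component transverse to $\vec k$. The result reproduces the imaginary parts of $\mathcal M_{00}$ and of all three $\xi_i$.

### 3.4 Further checks and limitations.

For a single $\pi^0$ at threshold, the two terms of Eq. (20) give a loop contribution $egM^2/128\pi F^3$ to the multipole $E_{0+}$. This is the result of ref. [16].

The terms with $\mathbf b^0$ occur only in the charged channels, and they also determine the isovector charge form factor. At $t=0$ the pion line gives $3g^2A_1/F^2$. The nucleon line and the wave function factor give $(3g^2/2F^2)\,\partial_EJ_0(0)=-3g^2A_1/F^2$, so the charge is unchanged. The logarithm linear in $t$ is $-(1+5g^2)\,t\ln M^2/96\pi^2F^2$, as in ref. [17].

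Finally, consider the spin-independent divergence bilinear in $\mathbf b_\gamma$ and $\mathbf b_{12}$, for nucleons. It has the form

$$
\frac{ieA_2}{4F^2}\,\boldsymbol\tau\cdot\left\{\left[d_1(\varepsilon Q)\mathbf b_{12}^0+d_2\,\omega(\varepsilon\mathbf b_{12})\right]\times\mathbf n\right\}.
$$

Equation (12) gives $(d_1,d_2)=(\frac23,\frac23)$. In Eq. (14) the triangles give $g^2(\frac43,\frac{10}3)$. The terms with the photon, the pion pair, or both at a vertex give $g^2(2,-2)$, $g^2(0,-2)$ and $g^2(0,4)$. Hence $d_1=d_2=\frac23(1+5g^2)$, which is what is needed to complete the form factor divergence to a covariant operator.

The expansion in inverse baryon masses restricts our results to low energies. They do not replace the models of refs. [1–5] near the $N^*(1520)$ peak. Recoil, magnetic and photoexcitation vertices enter the loops only at higher order, and ref. [8] shows that such corrections can be sizeable, especially in the imaginary part. Cross sections also require the tree diagrams with their low-energy constants and a phase space integration. We have made no such comparison with data.

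## 4. Conclusions.

We have extended the treatment of the six $\gamma N\to\pi\pi N$ channels from tree diagrams to the complete leading one-loop amplitude. Equations (12), (14) and (16) hold for arbitrary pion momenta and any set of intermediate baryons. They respect gauge invariance, chiral symmetry and perturbative unitarity. The threshold loops of ref. [7] and the $c_4$ term of ref. [8] follow as limiting cases.

At threshold, the $\Delta(1232)$ and $N^*(1440)$ loops raise the real part of the $\pi^0\pi^0$ loop amplitude from $26.9$ to $37.4$ GeV$^{-3}$. Above threshold, $\pi^+\pi^-\to\pi^0\pi^0$ rescattering is given by Eq. (22) with no cutoff or fitted polynomial. It is accompanied at the same order by the terms (19) and (21), which a $\pi\pi$ final state factor does not generate. These expressions can now be added to the tree amplitudes in an analysis of the low-energy data.

## Appendix A

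LOOP FUNCTIONS.

We define

$$
\{A_n,\ J_n\}=\Gamma(n)\int\frac{d^d\ell}{i(2\pi)^d}\,\frac1{(m^2-\ell^2-i0)^n}\left\{1,\ \frac1{E-\ell_0+i0}\right\}.\tag{A.1}
$$

The pion propagates in $d$ dimensions, while $\mathbf X^\mu$ and the external fields keep four components. All algebraic coefficients are then independent of $d$. Other conventions for the spin algebra change only the contact terms.

In the representation $\Gamma(n)/\Lambda^n=\int_0^\infty d\tau\,\tau^{n-1}e^{-\tau\Lambda}$, each component of $\vec\ell$ is Gaussian with variance $1/2\tau$. A polynomial $N(\vec\ell)$ in the numerator of $J_n$ therefore gives

$$
\sum_j\frac{(\vec\nabla^2)^jN(0)}{4^jj!}\,J_{n-j}.\tag{A.2}
$$

The same representation defines $J_0$. Polynomial division by $E-\ell_0$ gives

$$
\ell_0J_n\to EJ_n-A_n,\qquad \ell_0^2J_n\to E(EJ_n-A_n),\qquad \ell_0^3J_n\to E^2(EJ_n-A_n)+\tfrac12A_{n-1}.\tag{A.3}
$$

The basic finite integral is

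$$
J_2=-\frac1{8\pi^2}\int_0^\infty\frac{dv}{v^2-2Ev+m^2-i0}=-\frac{\arccos(-E/m)}{8\pi^2\sqrt{m^2-E^2}},\tag{A.4}
$$

where the first form fixes all analytic continuations. We subtract poles as in ref. [13] and put $L=\ln[(m^2-i0)/\lambda^2]$. Then

$$
\begin{aligned}
&A_1=\frac{m^2L}{16\pi^2},\qquad A_2=-\frac{L+1}{16\pi^2},\qquad A_3=\frac1{16\pi^2m^2},\\
&J_1=\frac{E(L-1)}{8\pi^2}-2(m^2-E^2)J_2,\qquad J_3=\frac{J_2/2-EA_3}{m^2-E^2},\\
&J_0=\frac43(m^2-E^2)^2J_2-\frac E{8\pi^2}\left[\Big(m^2-\frac23E^2\Big)L-\frac43m^2+\frac{10}9E^2\right].
\end{aligned}\tag{A.5}
$$

These are the standard heavy-baryon functions [17], and they obey $J_{n+1}=-\partial J_n/\partial m^2$. The limit $i0\to0$ is taken after the parameter integrals.

## Appendix B

THRESHOLD INTEGRALS.

We set $M=\lambda=1$, so that $\omega=2$ and $s=-t=4$.

**Derivation of Eq. (24).** Let $\Lambda_p=1-(l+p)^2$. At threshold,

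$$
\Lambda_Q-\Lambda_k=4(l_0+1),\qquad \Lambda_{p_{12}}-\Lambda_0=4(l_0-1).
$$

Each triangle therefore splits into a difference of two bubbles, all with numerator $2l_x^2$. The pairs $(\Lambda_0,\Lambda_k)$, $(\Lambda_0,\Lambda_Q)$ and $(\Lambda_{p_{12}},\Lambda_Q)$ give $B(E)$, $\Phi(E)$ and $B(E-2)$. Partial fractions in $l_0$ then yield Eq. (24), with the constants $B(-1)-\Phi(-1)$ in the first term and $\Phi(1)-B(-1)$ in the second.

The part of $J_1$ even in $E$ is $\sqrt{m^2-E^2}/8\pi$. It contributes $1/32$ to each of $B(-1)$ and $\Phi(\pm1)$. Both constants thus equal the odd part of $\Phi(1)$, which is $\rho/8\pi^2$ with

$$
\rho=\int_0^1dv\,[\ln(2-v^2)-1]+2\int_0^{\pi/2}d\phi\,\sin^2\phi\ \mathrm{arccot}(\sin\phi).
$$

The first integral is $2\sqrt2L_1-3$. In the second we write $2\sin^2\phi=1-\cos2\phi$. The constant term gives the tabulated value $\pi^2/8+L_1^2/2$, and the other gives $1-\sqrt2L_1$ by parts.

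For the table, put $v=-E$. A primitive of $8\pi^2J$ with respect to $v$ is $v^2-v\sqrt{v^2-1}\,\mathrm{arccosh}\,v+\frac12\mathrm{arccosh}^2v$, which gives $B$. The integrand of $\Phi$ is smooth, and Simpson's rule suffices. The values of $8\pi^2\{B(-\delta_R),B(-\delta_R-2),\Phi(-\delta_R),J(-\delta_R)\}$ are

$$
\delta_R=2.1:\ \{0.477,\,-7.546,\,-2.516,\,-2.970\},\qquad \delta_R=3.6:\ \{-5.238,\,-15.289,\,-9.567,\,-9.917\}.
$$

**Integrals for Eq. (28).** The two brackets of Eq. (21) at threshold follow from Eq. (A.5). They are

$$
\frac{i\sqrt3\chi+\chi^2/4-1}{4\pi^2}\qquad\text{and}\qquad\frac{\pi/2+i(2\sqrt3+L_2)}{16\pi}.
$$

For the nucleon, $J_2^+=-1/(8\pi\sqrt{m^2-4y^2})$. In the single integral $m^2-4y^2=1-4y$. In the double integral, with $w=y+z$, it equals $1+4z-4w^2$. Integrating first over $0<z<w$ gives Eq. (25), and also

$$
\int_0^1dy\,yJ_2^+=-\frac{1+3i\sqrt3}{96\pi},\qquad \frac{\partial K_N}{\partial t}=-\frac{1+3i(\sqrt3-L_2)}{768\pi}.
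$$

Together with $t=-4+2\vec k\cdot\vec P+\dots$, these give $\xi_2$ and $\xi_3$.

For $\xi_1$, the partial fractions above give

$$
\int_0^1dy\,J_2^-=\tfrac14\left[J(2)-J(-2)-2J(1)+2J(-1)\right]=-\frac{i\sqrt3\chi}{8\pi^2}.
$$

At fixed $w$, Eq. (A.5) implies $J^-_{n+1}=2A_{n+1}-\frac14\partial_zJ^-_n$ for $n=1,2$. Two integrations by parts give

$$
\int dy\,dz\,zJ_3^-=\int dy\,dz\left(2zA_3+\tfrac12A_2\right)+\frac{B(0)-B(-2)}{16},\qquad B(0)-B(-2)=\frac{\chi^2/4-i\sqrt3\chi-2}{4\pi^2}.
$$

In the remaining integrals we substitute $y=(1-z)v$ and integrate over $v$. With $\zeta=z(1-z)$, we then use $\int_0^1dz\,\ln(1-s\zeta)/\zeta=-4\arcsin^2(\sqrt s/2)$ at $s=\pm4$. The result is

$$
16\pi^2\int dy\,dz\,\{zA_3,\ A_2,\ yzA_3\}=\left\{\frac{\sqrt2L_1}4,\ -\frac\rho2,\ \frac{1+\rho}{16}\right\}.
$$

Substitution into Eqs. (21) and (22) gives $\xi_1$.
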